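# Distribution of S-matrix zeros of chaotic cavities with localized losses: exact results for partially broken time-reversal invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the density of complex zeros of the scattering matrix of a chaotic cavity throughout the crossover from orthogonal to unitary symmetry. The result is proved for any fixed numbers of open channels and localized absorbers, with arbitrary couplings, and it also gives the distribution of resonance widths. It has two consequences for coherent perfect absorption (CPA). For a weak absorber, any fixed violation of time-reversal invariance doubles the exponent of the CPA probability. For a perfectly tuned absorber and many channels, that probability depends non-monotonically on the symmetry-breaking field.

---

Random Matrix Theory (RMT) describes wave scattering in a chaotic cavity through a few coupling constants and the symmetry class; see [1] for a recent review. One of its applications is CPA [2], the complete absorption of a suitably shaped incident wave. CPA occurs when localized losses bring a zero of the $S$-matrix down to the real energy axis.

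The statistics of these zeros were first studied at weak coupling [3]. Fyodorov, Suwunnarat and Kottos [4] then obtained their non-perturbative density for one absorber by reinterpreting supersymmetry results on resonances [5,6]. They treated any number of channels in the Gaussian Unitary Ensemble (GUE) and one channel in the Gaussian Orthogonal Ensemble (GOE). For the GUE all correlation functions of the zeros are now known [7]. Sigma-model formulas for the density of poles have also been extended to disordered samples [8].

A magnetic field or a ferrite, however, often breaks time-reversal invariance only in part [9]. In this crossover regime exact results exist for time delays [10], reflection coefficients [11] and $S$-matrix elements [9,12]. To our knowledge the density of zeros, or of poles, has not been found there beyond weak coupling.

In this paper we obtain that density with a complete proof. Instead of the sigma model we use the Kac–Rice formula for an eigenvalue together with its eigenvector. This approach goes back to Sommers and Iida [13] and was developed for non-Hermitian matrices by Fyodorov [14].

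Consider $M$ open channels and $L$ absorbers, attached through $n=M+L\ge1$ real orthogonal vectors. As shown in [3,4], the zeros $z=E+iY$ of $\det S$ are the eigenvalues of the $N\times N$ matrix

$$H+i\Gamma,\qquad \Gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_n,0,\dots,0),\tag{1}$$

with $\gamma_a>0$ for channels and $\gamma_a<0$ for absorbers. Taking all $\gamma_a>0$ gives the complex conjugates of the poles. The centred Gaussian Hermitian matrix $H$ belongs to the Pandey–Mehta ensemble [15]:

$$\mathbb E\,H_{ij}H_{kl}=\frac{\delta_{il}\delta_{jk}+\tau\,\delta_{ik}\delta_{jl}}{N},\qquad \tau=1-\frac{\alpha}{N}.\tag{2}$$

The numbers $n$, $\gamma_a$ and $\alpha\ge0$ stay fixed as $N\to\infty$. For $|E|<2$ put $\nu=\pi\rho(E)=\sqrt{1-E^2/4}$ and

$$y=2\nu NY,\quad t=\alpha\nu^2,\quad g_a=\frac{\gamma_a+\gamma_a^{-1}}{2\nu},\quad h_a=\sqrt{g_a^2-1},\quad \epsilon_a=\operatorname{sgn}\gamma_a .\tag{3}$$

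The GOE is $t=0$ and the GUE is $t\to\infty$. Our variable $y$ is the GUE variable of [4], and twice its GOE variable. We seek the density $\mathcal P(y)$ and the CPA probability $\Pi=\int_{-\infty}^0\mathcal P\,dy$, which is the fraction of zeros driven below the real axis.

**The weak-coupling regime.** Let $\psi$ be a unit right eigenvector, with its phase chosen so that $r=\psi^T\psi\ge0$ and its overall sign chosen at random. The quantity $r^2$ is the phase rigidity. We write

$$s=\sqrt{1-r^2},\qquad \mu=1/s,\qquad x=\mu^2-1 .$$

The relation $Y=\psi^\dagger\Gamma\psi$ is exact. At weak coupling one replaces $\psi$ by an eigenvector of $H$. Its components are Gaussian at fixed $r$, and the law of $r$ is known [13,16]. At finite coupling this fails, because $\Gamma$ itself makes $\psi$ complex and correlates $r$ with $Y$.

We therefore keep track of $r$ and of the amplitudes

$$\phi_a=\sqrt{2\nu N|\gamma_a|}\;e^{\frac i2\arg\omega_a}\,\psi_a,\qquad \omega_a=1-\gamma_a^2-iE\gamma_a ,\tag{4}$$

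where $\arg0=0$. Note that $|\omega_a|=2\nu|\gamma_a|h_a$ and $y=\sum_a\epsilon_a|\phi_a|^2$.

**Non-perturbative results.** For $-1<\lambda<1$ put $F=1-\lambda^2$ and $c_a=g_a+\lambda$. For $0<v<F$ define

$$\mathcal A=\sum_a\frac{|\phi_a|^2}{|c_a|},\qquad \mathcal B=\sum_a\frac{h_a\bar\phi_a^{\,2}}{c_a},$$

$$\mathcal W=\big|r^2y+2t\lambda-r\mathcal B\big|^2+2ts^2+(\mathcal A+2t)\big[F(r^2\mathcal A+2t)-2ts^2v\big]\ \ge0 .\tag{5}$$

**Theorem.** *Choose an eigenvalue of (1) uniformly at random. As $N\to\infty$, the joint law of $(E,\mu,\phi)$ converges in total variation to the probability density $\rho(E)f(\mu,\phi)$ on $(-2,2)\times(1,\infty)\times\mathbb C^n$, where*

$$f=\frac{\mu^3}{4}\int_{-1}^1\!d\lambda\int_0^F\!dv\;e^{-t(x+v)-\lambda y}\,\mathcal W\,\prod_{a=1}^n\frac{\mu|c_a|}{\pi}\,e^{-\mu^2\left(|g_a||\phi_a|^2-rh_a\mathrm{Re}\,\phi_a^2\right)} .\tag{6}$$

*For every $E$ the integral of $f$ is one, and the density of zeros is*

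$$\mathcal P(y)=\int_1^\infty d\mu\int_{\mathbb C^n}d\phi\;f(\mu,\phi)\,\delta\Big(y-\sum_a\epsilon_a|\phi_a|^2\Big).\tag{7}$$

Thus (7) describes the zeros in a window around $E$ that is shrunk after $N\to\infty$.

After a Fourier transform in $y$ the integrals over $\phi$ are Gaussian. Put

$$p=\lambda-ik,\quad m_a=g_a+s^2p,\quad \Delta_a=g_a^2+2g_ap+s^2p^2+x,\quad \Xi=\prod_a\frac{|c_a|}{\sqrt{\Delta_a}},$$

with the roots continued from their positive values at $k=0$. The second moments are $\langle|\phi_a|^2\rangle=\epsilon_am_a/\Delta_a$ and $\langle\phi_a^2\rangle=\langle\bar\phi_a^2\rangle=rh_a/\Delta_a$. Wick's theorem then gives

$$\int e^{iky}\,\mathcal P(y)\,dy=\frac14\int_1^\infty\mu^3d\mu\int_{-1}^1d\lambda\int_0^Fdv\;e^{-t(x+v)}\,\Xi\,\overline{\mathcal W},\tag{8}$$

$$\overline{\mathcal W}=(Z+2t\lambda)^2+2ts^2+(A+2t)\big[F(r^2A+2t)-2ts^2v\big]+\sum_aV_a ,$$

where

$$A=\sum_a\frac{m_a}{c_a\Delta_a},\qquad Z=r^2\sum_a\frac{c_am_a-h_a^2}{c_a\Delta_a},$$

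$$V_a=\frac{r^2}{c_a^2\Delta_a^2}\Big[(r^2c_a^2+F)(m_a^2+r^2h_a^2)+2h_a^2m_a(m_a-2r^2c_a)\Big].$$

The integral over $v$ is elementary, so (8) is a double integral for any $M$ and $L$.

Now take a single absorber and write its coupling as $g_n=-g_0$ with $g_0\ge1$, as in [4]. Perfect tuning means $g_0=1$.

*Weak absorber.* For fixed $t>0$ and fixed channel couplings, $\Pi\simeq C_M\,g_0^{-M}$ as $g_0\to\infty$, with

$$C_M=\frac14\int_1^\infty\!\mu^3P_M(\mu)\,d\mu\int_{-1}^1\!d\lambda\prod_{a\le M}c_a\int_0^F\!dv\;e^{-t(x+v)}\big[4t^2(1-s^2v)+2ts^2\big].\tag{9}$$

Here $P_M$ is the Legendre polynomial. The perturbative GOE law of [4] is $\Pi\propto g_0^{-M/2}$, so any fixed $t>0$ doubles the exponent. Since $C_M\propto t^{-M/2}$ as $t\to0$, the two laws match at $t\sim1/g_0$.

*Many channels.* Take $M$ equivalent channels with fixed $g\ge1$ and total transmission $\Theta=2M/(g+1)$. Let $t=\kappa\Theta$ and $g_0=1+2\delta/\Theta$ with fixed $\kappa,\delta\ge0$. Then

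$$\lim_{M\to\infty}\Theta\,\Pi=\Big(1+\frac1{1+4\kappa}-\frac1{1+2\kappa}\Big)\exp\Big(-\delta\,\frac{1+4\kappa}{2+4\kappa}\Big).\tag{10}$$

At perfect tuning this equals $1$ in both pure classes. In between it falls to $2(\sqrt2-1)\approx0.83$, at $\kappa=2^{-3/2}$. A partial violation of time-reversal invariance thus makes CPA less likely than in either pure class.

**Derivation of the density.** We first compute the pointwise limit of the joint density. Throughout, $|E|<2$, $0<r<1$ and $\chi_a=\sqrt N\psi_a$ are fixed. We put $\eta=NY=\sum\gamma_a|\chi_a|^2$ and $\zeta=\sum\gamma_a\chi_a^2$.

*1. Counting eigenvectors.* The eigenvalue equation is

$$H\psi=(z-i\Gamma)\psi,\qquad z=E+i\psi^\dagger\Gamma\psi .\tag{11}$$

Both sides lie in $\mathbb R\psi\oplus\psi^\perp$. So these are $2N-1$ real equations for $(E,\psi)\in\mathbb R\times\mathbb{CP}^{N-1}$. At a solution their linearization is block triangular, with diagonal blocks $-1$ and $\mathcal Y$, where $\mathcal Y$ is the compression of $H+i\Gamma-z$ to $\psi^\perp$. The absolute value of the real Jacobian is therefore $|\det\mathcal Y|^2$.

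We use the Kac–Rice theorem [17]. It states that the zeros of a smooth Gaussian field with non-degenerate one-point laws are almost surely non-degenerate. Their mean density is the density of the field at zero times the conditional mean of the absolute Jacobian.

Step 2 shows that $H\psi$ is non-degenerate for $r<1$, including when $\alpha=0$. On that set the mean density of solutions is

$$p_\psi\;\mathbb E\big[\,|\det\mathcal Y|^2\ \big|\ (11)\big],\tag{12}$$

where $p_\psi$ is the density of $H\psi$ at the value (11). Non-degenerate solutions are simple eigenvalues, so the total mass of (12) is at most $N$.

By orthogonal invariance, (12) depends on $\psi$ only through $r$ and $\chi$. The volume of $\mathbb{CP}^{N-1}$ is $\pi^{N-1}/(N-1)!$. Under the normalized volume, $r$ has density $(N-1)rs^{N-3}$. Given $r$,

$$\psi=\sqrt{\tfrac{1+r}2}\,f_1+i\sqrt{\tfrac{1-r}2}\,f_2$$

with $(f_1,f_2)$ a uniform real orthonormal pair. The density of the first $n$ components of $\sqrt N(f_1,f_2)$ tends pointwise to the standard Gaussian one. Hence the volume element is asymptotically

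$$\frac{\pi^{N-1}}{(N-2)!}\,rs^{N-3}dr\prod_a\frac{\mu}{\pi}\,e^{-\mu^2(|\chi_a|^2-r\mathrm{Re}\,\chi_a^2)}\,d^2\chi_a .\tag{13}$$

*2. Conditioning.* Use the basis $e_1=\psi$, $e_2=(\bar\psi-r\psi)/s$, completed by the columns of a real $N\times(N-2)$ matrix $V$. In this basis (2) becomes

$$N\,\mathbb E H_{ij}H_{kl}=\delta_{il}\delta_{jk}+\tau T_{ik}T_{jl},\qquad T=\begin{pmatrix}r&s\\ s&-r\end{pmatrix}\oplus\mathbf 1 .$$

The upper $2\times2$ block, the pair of columns $w_j=V^THe_j$ ($j=1,2$), and $H_V=V^THV$ are therefore independent.

The covariance of the upper block is reproduced by

$$H_{11}=u_0+ru_3+su_2,\quad H_{22}=u_0-ru_3-su_2,\quad H_{21}=su_3-ru_2+iu_1 .$$

Here the $u_j$ are independent real Gaussians. The variable $u_2$ has variance $\alpha/2N^2$ and the others have variance $(1+\tau)/2N$.

Equation (11) imposes $H_{11}=E$ and $H_{21}=-i(\zeta-r\eta)/Ns$. This gives

$$N(E-u_0)=\mu^2r\,\mathrm{Im}\,\zeta+\mu Nu_2,\qquad u_1,u_3=O(1/N).$$

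At fixed $u_2$ the Jacobian from $(u_0,u_1,u_3)$ to $(H_{11},H_{21})$ is $s$. Averaging over $u_2$, the density of these two entries is asymptotically

$$\Big(\frac N{2\pi}\Big)^{3/2}\mu\,\exp\Big(-\frac{NE^2}2+\frac{\alpha E^2x}4+\mu^2rE\,\mathrm{Im}\,\zeta\Big).\tag{14}$$

Conditionally, $Nu_2$ is Gaussian with limiting mean $\alpha E\mu/2$ and variance $\alpha/2$. Since $N(\Gamma_{22}-\Gamma_{11})=2\mu^2(r^2\eta-r\,\mathrm{Re}\,\zeta)$, the corner entry $b_0=H_{22}+i\Gamma_{22}-z$ of $\mathcal Y$ is

$$Nb_0=2i\mu^2(r^2\eta-r\bar\zeta)-2\mu Nu_2 .\tag{15}$$

The components of $w_1$ are independent, with $\mathbb E|w_{1j}|^2=1/N$ and $\mathbb Ew_{1j}^2=\tau r/N$. Equation (11) fixes $w_1=-i\varphi$, where $\varphi=V^T\Gamma\psi$. Using $1-\tau^2r^2=s^2[1+(1-\tau^2)x]$, the density at this value is asymptotically

$$\Big(\frac N{\pi s}\Big)^{N-2}\exp\Big(-\alpha x-\mu^2\sum_a\gamma_a^2\big(|\chi_a|^2+r\,\mathrm{Re}\,\chi_a^2\big)\Big).\tag{16}$$

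The product of (14) and (16) is $p_\psi$. Gaussian regression gives

$$w_2=\frac{\tau s\,(\bar w_1-\tau rw_1)}{1-\tau^2r^2}+\xi,\qquad \mathbb E|\xi_j|^2=\frac{1-\tau^2}{N(1-\tau^2r^2)},\qquad \mathbb E\xi_j^2=-\tau r\,\mathbb E|\xi_j|^2 ,$$

with independent centred $\xi_j$. Also $V^T\Gamma e_2=\mu(\bar\varphi-r\varphi)$. Hence

$$\mathcal Y=\begin{pmatrix}b_0&b^T\\ b'&H_V+iV^T\Gamma V-z\end{pmatrix},\qquad b'=2i\mu\bar\varphi+\xi,\quad b=-2ir\mu\bar\varphi+\bar\xi,\tag{17}$$

up to deterministic errors $O(N^{-3/2})$ in $b$ and $b'$.

On the span of the $n$ coupling vectors, $V^T$ is an isometry up to $O(1/N)$. Choose $V$ so that $V^T\Gamma V=\mathrm{diag}(\gamma_j')$. Then $\gamma'_a\to\gamma_a$ and $\sqrt N\varphi_a\to\gamma_a\chi_a$ for $a\le n$, and both vanish at the other sites. For equal couplings this holds up to a real rotation, which leaves the sums below unchanged.

*3. The mean squared determinant.* Write $\det\mathcal Y$ and $\det\mathcal Y^\dagger$ as integrals over anticommuting vectors $\theta,\bar\theta$ and $\vartheta,\bar\vartheta$. Averaging over $H_V$ produces

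$$\exp\Big\{-\frac{(\bar\theta\theta)^2+(\bar\vartheta\vartheta)^2}{2N}-\frac{(\bar\theta\vartheta)(\bar\vartheta\theta)}N+\frac{\tau(\bar\theta\bar\vartheta)(\vartheta\theta)}N\Big\}.$$

Decouple this with independent centred Gaussians: real $q_0,q_3$ of variance $1/2N$, and circular complex $q,q'$ with $\mathbb E|q|^2=1/N$ and $\mathbb E|q'|^2=\tau/N$. Site $j$ then has the action

$$a_j^+\bar\theta_j\theta_j+a_j^-\bar\vartheta_j\vartheta_j+iq\,\bar\theta_j\vartheta_j+i\bar q\,\bar\vartheta_j\theta_j+q'\bar\theta_j\bar\vartheta_j+\bar q'\vartheta_j\theta_j ,$$

where $a_j^\pm=iq_0-E\pm i(q_3+\gamma_j'-Y)$.

Integrating over site $j$ gives the factor $D_j=a_j^+a_j^-+|q|^2+|q'|^2$. It also adds to the corner site an action of the same form, with the six coefficients

$$D_j^{-1}\big(-b_jb_j'a_j^-,\ -\bar b_j\bar b_j'a_j^+,\ iq|b_j|^2,\ i\bar q|b_j'|^2,\ q'b_j\bar b_j',\ \bar q'\bar b_jb_j'\big).$$

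The last integration yields the exact identity $\mathbb E_{H_V}|\det\mathcal Y|^2=\mathbb E_q\big[\mathcal Q\prod_jD_j\big]$, with

$$\mathcal Q=\Big(b_0-\sum\frac{b_jb_j'a_j^-}{D_j}\Big)\Big(\bar b_0-\sum\frac{\bar b_j\bar b_j'a_j^+}{D_j}\Big)+|q|^2\sum\frac{|b_j|^2}{D_j}\sum\frac{|b_j'|^2}{D_j}+|q'|^2\sum\frac{b_j\bar b_j'}{D_j}\sum\frac{\bar b_jb_j'}{D_j}.\tag{18}$$

The double poles cancel, so $\mathcal Q\prod D_j$ is a polynomial.

*4. The large-$N$ limit.* Shift $q_0\to q_0-iE/2$ and $q_3\to q_3+Y$, and put $R=q_3^2+|q|^2+|q'|^2$. For $j>n$ all $D_j$ equal $D=(iq_0-E/2)^2+R$. The Gaussian weight becomes

$$\tau^{-1}(N/\pi)^3\exp\big\{-N[(q_0-iE/2)^2+R]-2\eta q_3-\alpha|q'|^2/\tau-\eta^2/N\big\}.$$

After averaging over $\xi$ and $u_2$, the quantity $N^2\mathcal Q\prod D_j$ is $D^{N-n-4}$ times a polynomial of bounded degree. By (15) and (17), the coefficients of this polynomial converge. We can therefore apply Laplace's method with

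$$\Phi=\ln D-(q_0-iE/2)^2-R .$$

Let $w=q_0^2+E^2/4+R$. Since $|D|\le w$,

$$\mathrm{Re}\,\Phi\le\ln w-w+E^2/2\le E^2/2-1 .$$

Equality holds only on the sphere $q_0=0$, $R=\nu^2$ and at the two points $q_0=\pm\nu$, $R=0$. The two points are non-degenerate maxima in all six directions, so their relative contribution is $O(N^{-2})$.

Near the sphere,

$$\Phi=E^2/2-1-2q_0^2-\tfrac12(R-\nu^2-iEq_0)^2+\dots$$

The real part of this quadratic form is negative definite, and the transverse integral is asymptotically $\pi/N$. On the sphere put $q_3=\nu\lambda$, $|q'|^2=\nu^2v$ and $|q|^2=\nu^2(F-v)$. The volume element is then $\pi^2\nu^3\,dq_0\,dR\,d\lambda\,dv$.

On the sphere we have, in the limit,

$$D=1,\quad D_a=2\nu\gamma_ac_a,\quad a_j^-=-E/2-i(\nu\lambda+\gamma_j'),\quad iD_a+2\gamma_aa_a^-=i\bar\omega_a .$$

Moreover $N\sum|\xi_j|^2\to2\alpha\mu^2$ and $N\sum\xi_j^2\to-2\alpha r\mu^2$ in every $L^p$. Inserting (15) and (17) in (18), the conditional mean of $u_2$ cancels the $E$-dependent contribution of $\xi$. We obtain

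$$\nu s^2N\Big(b_0-\sum\frac{b_jb_j'a_j^-}{D_j}\Big)\to i\,(r^2y+2t\lambda-r\mathcal B)+\mathcal N,$$

$$\nu^2s^2N\sum_j\frac{\big(|b_j'|^2,\ |b_j|^2,\ b_j\bar b_j'\big)}{D_j}\to\big(\mathcal A+2t,\ \ r^2\mathcal A+2t,\ \ -r(\mathcal A+2t)\big).$$

Here $\mathcal N$ is a real centred Gaussian of variance $2ts^2$. Thus $\nu^2s^4N^2\,\mathbb E\mathcal Q\to\mathcal W$, and

$$\mathbb E\big[|\det\mathcal Y|^2\,\big|\,(11)\big]\simeq\nu\mu^4e^{N(E^2/2-1)}\int_{-1}^1d\lambda\int_0^Fdv\;e^{-\lambda y-tv}\,\mathcal W\prod_aD_a .\tag{19}$$

Now multiply (13), (14), (16) and (19), and divide by $N$.

- By Stirling's formula the constant tends to $\nu/4\pi=\rho(E)/4$.
- The powers of $s$ leave $rs^{-6}dr=\mu^3d\mu$, and the terms in $x$ give $e^{-tx}$.
- The exponent of channel $a$ is $-\mu^2[(1+\gamma_a^2)|\chi_a|^2-r\,\mathrm{Re}(\omega_a\chi_a^2)]$, which by (4) is the exponent in (6).
- Finally, $D_a\,d^2\chi_a=|c_a|\,d^2\phi_a$.

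The joint density therefore converges pointwise to $\rho(E)f$.

*5. No mass is lost.* The finite-$N$ densities have mass at most one. By Scheffé's lemma, the theorem follows once we show $\int f=1$. This is the value of (8) at $k=0$, and we show that its integrand is a divergence.

Put $d=\mu^2-\lambda^2$, $\Sigma=\mu^2+\lambda^2$ and $\ell=\ln\Xi$. Subscripts $\mu$ and $\lambda$ denote derivatives. At $k=0$ we have $\Delta_a=c_a^2+r^2d$, $m_a=c_a-r^2\lambda$ and $h_a^2=c_a^2-2\lambda c_a-F$. Hence

$$\ell_\mu=-\sum_a\frac{\mu(1-\lambda^2s^4)}{\Delta_a},\qquad \ell_\lambda=\sum_a\frac{r^2(d+\lambda c_a)}{c_a\Delta_a}.$$

The following identities hold channel by channel:

$$A=-\frac{\mu\ell_\mu+\lambda\ell_\lambda}{d},\qquad Z=\frac{F\ell_\lambda-\lambda x\ell_\mu/\mu}{d},$$

$$\sum_aV_a=\frac{x\ell_{\mu\mu}+F\ell_{\lambda\lambda}}{\mu^2d}-\frac{2r^2}{\mu d^2}\big(\Sigma\ell_\mu+2\lambda\mu\ell_\lambda\big).$$

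To check the last one, multiply the single-channel terms by $c^2\Delta^2/r^2$. Both sides become

$$s^2(1+s^2)c^4-4s^2\lambda c^3+\big[\lambda^2r^2(1+s^2)(3+s^2)-F(1-5r^2+r^4)\big]c^2-4r^4\lambda c-r^2s^2Fd .$$

The first two identities give $Z^2+Fr^2A^2=(x\ell_\mu^2+F\ell_\lambda^2)/\mu^2d$. Consequently

$$\begin{aligned}\mu^3\,\Xi\,\overline{\mathcal W}={}&\frac\mu d\,(x\Xi_{\mu\mu}+F\Xi_{\lambda\lambda})-\frac{2x}{d^2}(\Sigma\Xi_\mu+2\lambda\mu\Xi_\lambda)+\frac{2t\mu(F+v)}d(\mu\Xi_\mu+\lambda\Xi_\lambda)\\&-4t\mu^2\Xi_\mu+2t\mu\big[1+2t(\mu^2-v)\big]\Xi .\end{aligned}\tag{20}$$

Let $I=\int_0^Fe^{-tv}dv$ and $K=\int_0^Fve^{-tv}dv$. They satisfy

$$tI=1-e^{-tF},\qquad tK=I-Fe^{-tF},\qquad I_\lambda=-2\lambda e^{-tF}.$$

Multiply (20) by $e^{-t(x+v)}$ and integrate over $v$. The result is $\partial_\mu j_1+\partial_\lambda j_2$, with

$$j_1=e^{-tx}\Big\{\frac{\mu xI}d\,\Xi_\mu-\Big[I\Big(1+\frac{2\Sigma}d-\frac{F\Sigma}{d^2}\Big)+2t\mu^2\Big(I-\frac Kd\Big)\Big]\Xi\Big\},$$

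$$j_2=e^{-tx}\,\frac{\mu FI}d\Big\{\Xi_\lambda+2\lambda\Big(t+\frac1d\Big)\Xi\Big\}.\tag{21}$$

This is checked by substituting $\mu^2=d+\lambda^2$ and comparing powers of $d$ in the coefficients of $\Xi$ and its derivatives.

The current $j_2$ vanishes at $\lambda=\pm1$. As $\mu\to\infty$, $j_1\to0$ uniformly, because $\Xi$ and $\mu\Xi_\mu$ are $O(\mu^{-n})$. As $\mu\to1$ we have $\Xi\to1$ and

$$j_1\to-\big[2I/F+2t(I-K/F)\big]=-2 .$$

This convergence is bounded, since $I\le F\le d$, $K\le F^2$, $\Xi\le1$ and $x|\ell_\mu|\le2n\mu$. Hence $\int f=\frac14\int_{-1}^12\,d\lambda=1$, which proves the theorem. $\square$

The same calculation gives the law of the phase rigidity at any coupling: $\mathrm{Prob}(\mu>\mu_0)=-\frac14\int_{-1}^1j_1(\mu_0,\lambda)\,d\lambda$.

**Derivation of the CPA probabilities.** Denote the amplitude at the absorber by $\phi_0$ and put $U=\sum_{a\le M}|\phi_a|^2$. Then $\Pi$ is the integral of (6) over the region $U<|\phi_0|^2$.

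*Proof of (9).* Rescale all amplitudes as $\phi=\hat\phi/\sqrt{g_0}$. As $g_0\to\infty$, $\mathcal W$ tends to the bracket in (9), and the exponentials of the $M$ channels tend to one. The channel amplitudes fill a ball of volume $\pi^M|\hat\phi_0|^{2M}/(M!\,g_0^M)$. Laplace's integral for the Legendre polynomial gives

$$\int\frac{\mu}{\pi}\,e^{-\mu^2(|\hat\phi_0|^2-r\mathrm{Re}\,\hat\phi_0^2)}\,|\hat\phi_0|^{2M}\,d^2\hat\phi_0=M!\,\mu^{-M}P_M(\mu),$$

and (9) follows.

To justify the limit, note that $\mu^2(1-r)\ge\frac12$, $F\le2c_a$ and $h_a^2\le(g_a+1)c_a$ for $a\le M$. For $g_0\ge4$ the rescaled integrand is therefore bounded by a fixed polynomial in $\mu$ and $|\hat\phi_0|$ times $e^{-tx-|\hat\phi_0|^2/4}$. Dominated convergence applies.

*Proof of (10).* Write $\phi_0^2=Xe^{i\theta}$, so that $X=U+|y|$. Now take $p=\mu^2(g_0-rh_0\cos\theta)$ in $\Delta_a$, where $h_0=\sqrt{g_0^2-1}$. Since $g_0-rh_0\ge s$, we have $p\ge\mu$. Equation (6) gives

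$$\Pi=\frac14\int\mu^4d\mu\,\frac{d\theta}{2\pi}\,d\lambda\,dv\,d|y|\;e^{-t(x+v)-(p-\lambda)|y|}\,(g_0-\lambda)\Big(\frac{g+\lambda}{\sqrt\Delta}\Big)^{M}\langle\mathcal W\rangle .\tag{22}$$

The brackets denote the normalized Gaussian average over the channel amplitudes, with the extra weight $e^{-pU}$.

Introduce scaled variables $\varsigma\in\mathbb C$, $u>0$, $0<\sigma<1$ and $b>\frac12$ by

$$\sqrt x\,e^{i\theta}=\varsigma/\sqrt\Theta,\qquad \lambda=1-2u/\Theta,\qquad v=F\sigma,\qquad |y|=\Theta\,(b-\tfrac12).$$

As $M\to\infty$,

$$\Theta(p-\lambda)\to\Omega=|\varsigma-\sqrt\delta|^2+\delta+2u,\qquad \Big(\frac{g+\lambda}{\sqrt\Delta}\Big)^M\to e^{-\Omega/2}.$$

The law of large numbers gives $U/\Theta\to\frac12$, so $X/\Theta\to b$. The absorber dominates $\mathcal A$ and $\mathcal B$, and (5) gives

$$\frac{(g_0-\lambda)\langle\mathcal W\rangle}{2\Theta}\to G=\big|b\varsigma+2\kappa\sqrt\delta\big|^2+4\kappa u\big[\kappa+b(1-\sigma)\big].$$

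Hence

$$\Theta\,\Pi\to2\int_{1/2}^\infty db\int\frac{d^2\varsigma}\pi\int_0^\infty u\,du\int_0^1d\sigma\;e^{-\kappa(|\varsigma|^2+4u\sigma)-b\Omega}\,G .$$

Put $\Lambda(b)=b(b+2\kappa)/(b+\kappa)$. The three inner integrals are elementary. Including the factor $2$, they give

$$e^{-\delta\Lambda}\Big[\frac{b}{2(b+\kappa)^2(b+2\kappa)}+\frac{2\kappa^2}{b^2(b+2\kappa)^2}+\frac{\kappa}{b(b+\kappa)(b+2\kappa)}+\frac{\delta\Lambda'^2}{2\Lambda}\Big]=-\frac{d}{db}\Big(\frac{\Lambda'}{2\Lambda}\,e^{-\delta\Lambda}\Big).$$

Integration over $b>\frac12$ yields (10).

It remains to justify the interchange of limit and integral. Put $m=\Theta(\mu-1)$. From $p\ge\mu$ we get

$$\Theta(p-\lambda)\ge m+2u,\qquad \Delta\ge(g+\mu)^2,\qquad \langle X^2\rangle\le C\Theta^2b^2 .$$

Using $F\le(g+\lambda)(g_0-\lambda)$, $h^2\le C(g+\lambda)$ and $h_0^2\le C(g_0-\lambda)$ in (5) gives

$$(g+\lambda)(g_0-\lambda)\,\mathcal W\le C\big[xX^2+tFX+(g_0-\lambda)\,t(1+t)\big].$$

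For every $j$ and all large $M$,

$$\Big(\frac{g+\lambda}{g+\mu}\Big)^{M-1}=\Big(\frac{1-u/M}{1+m/2M}\Big)^{M-1}\le C_j(1+m+u)^{-j}.$$

In the variables $(m,\theta,u,\sigma,b)$, the integrand of $\Theta\Pi$ is therefore at most

$$C\,u\,(1+m+u)^{-6}\,(b+mb^2)\,e^{-(m+2u)(b-1/2)}.$$

This function is integrable, which completes the proof.

**Comparison with known limits.** As $t\to\infty$, both $x$ and $v$ are of order $1/t$, and $\mathcal W/t^2\to4$. Equation (7) becomes

$$\mathcal P(y)=\frac12\int_{-1}^1e^{-\lambda y}\prod_a|g_a+\lambda|\,d\lambda\int\prod_a\frac{d^2\phi_a}\pi\,e^{-|g_a||\phi_a|^2}\,\delta\Big(y-\sum_a\epsilon_a|\phi_a|^2\Big).$$

For equivalent channels and $L=1$ this is the GUE density of [4]. Likewise, the limit $\kappa\to\infty$ of (10) reproduces the large-$M$ law for a slightly detuned absorber found there.

At $t=0$ the theorem gives the GOE density for all $M$ and $L$. For poles, this case was derived by supersymmetry in [6]. As a check, take two perfect channels and no absorber. Then $\mathcal B=0$ and $\mathcal A=y/(1+\lambda)$, and with $w=1+\lambda$ we find

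$$\mathcal P(y)=\frac18\int_0^2w^2(2-w)\big[4+y(2-w)\big]e^{-yw}\,dw=\frac{y-1+(y+1)e^{-2y}}{y^3}.$$

After the change of variable $y\to-2y$, this is Eq. (7) of [6]. We have not transformed the general $t=0$ formula into the triple integrals of [4,6].

**Conclusions.** We have obtained the density of $S$-matrix zeros and poles at any degree of time-reversal violation, for any fixed set of channels and absorbers. It is a marginal of the joint law (6), which also describes the phase rigidity and the channel amplitudes of the corresponding states. The crossover changes the weak-absorber exponent and produces the minimum in (10). Both effects could be sought in microwave cavities with a magnetized ferrite, such as those of [9]. Our proof covers one-point statistics of the Gaussian ensemble with real coupling vectors. Correlations between zeros in the crossover, and universality beyond Gaussian matrices, are not addressed here.
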